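\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{lem}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbl}{\mathbb{L}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\NK}{\operatorname{NK}}
\newcommand{\TK}{\operatorname{TK}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\spec}{\operatorname{Spec}}
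\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\ult}[1]{#1^{\mathcal U}}

\begin{document}

\title[Differentials of coherent regular rings]
{The cotangent complex of a coherent regular ring:
vanishing without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D03, 13D05, 13N05, 14E18, 19D35}

\begin{abstract}
The cotangent complex of a noetherian regular ring or a valuation ring
containing $\bbq$ is a flat module placed in degree zero. We determine how
much of this holds for all coherent regular $\bbq$-algebras. The complex is
always concentrated in degree zero, the Hochschild-Kostant-Rosenberg theorem
holds, and the modules of differential forms are torsion-free. However,
flatness fails in weak dimension two, which is the first possible case. The
counterexample comes from the rigid rational curves on a quartic surface.
The same curves show that Nash's finiteness theorem for families of arcs has
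no analogue for power series in two variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\begin{convention}
Rings are commutative and contain $\bbq$, but they need not be noetherian.
The modules of forms $\Omega^n_R$, the cotangent complex $\bbl_R$, and the
Hochschild homology $\HH_n(R)$ are taken over $\bbq$.
\end{convention}

This paper concerns the differential calculus of \emph{coherent regular
rings}, i.e., rings whose finitely generated ideals are finitely presented
and have finite projective dimension. Bertin~\cite{bertin} introduced this
class as the non-noetherian counterpart of the regular rings. It contains all
valuation rings and all coherent rings of finite weak dimension; see
Glaz~\cite{glaz}. (Appendix~\ref{sec:app} collects the background that we
use.)

A noetherian regular ring $R$ looks smooth to its cotangent complex: one has
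$\bbl_R\simeq\Omega^1_R$, and this module is flat. One way to see this is
Popescu's theorem~\cite{popescu} that $R$ is a filtered colimit of smooth
algebras. For valuation rings the same conclusion follows from Zariski's local
uniformization~\cite{zariski}, and Gabber and Ramero~\cite[Section~6.5]{gr}
proved it over any perfect field. Their theorem is an important input to the
work of Kelly and Morrow~\cite{km} and of Kerz, Strunk, and Tamme~\cite{kst}
on $K$-theory. Recently, Lyu~\cite[Section~6.1]{lyu} extended it to regular
local rings that are essentially finitely presented over a valuation ring.

Each of these results relies on the structure of a particular class of rings.
They leave open whether regularity alone is responsible. We have not seen the
following recorded as a conjecture, but it is their common generalization in
characteristic zero.

\begin{question}\label{q:main}
If $R$ is coherent and regular, must $\bbl_R$ be quasiisomorphic to a flat
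module placed in degree $0$?
\end{question}

Our main result answers this question in the negative. Its weak dimension is
the smallest possible, because the local rings of weak dimension at most $1$
are the valuation rings.

\begin{intthm}\label{thm:A}
Let $A$ be a non-principal ultrapower of $\bbc[\![x,y]\!]$, indexed by
$\mathbb N$. Then $A$ is a coherent regular local domain of weak dimension
$2$, and $\Omega^1_A$ has flat dimension $1$. In particular, $\Omega^1_A$ is
not flat.
\end{intthm}

The proof is in~\ref{pf:A}, and Corollary~\ref{cor:countable} gives a
countable example. Powers of a two-dimensional regular local ring have been a
source of coherent rings since the work of Soublin~\cite{soublin}. The new
ingredient is a differential form on $A$ that comes from geometry, and we
outline its construction here.

A smooth quartic surface $X\subset\bbp^3$ carries a nowhere vanishing
$2$-form. Hence its rational curves are rigid, and there are finitely many of
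each degree. Nevertheless, there are infinitely many in all. Their
parametrizations combine to give a single $A$-valued point of the affine cone
over $X$, which is generic although each curve is special. The volume form of
the cone pulls back to a $3$-form $\eta$ that is regular off the zero locus
of a regular sequence of length two. If $\Omega^1_A$ were flat, then $\eta$
would be regular everywhere. But $\eta$ has a pole along the order valuation.

To detect this pole, we need the differentials of a valuation ring to be
torsion-free. That is a special case of the next result, which shows that
flatness is the only part of Question~\ref{q:main} that fails. Its proof is
in~\ref{pf:B}.

\begin{intthm}\label{thm:B}
Let $R$ be a coherent regular ring.
\begin{enumerate}[\rm(a)]
\item\label{B1} The derived exterior powers $\Lambda^j\bbl_R$ have homology
only in degree $0$. In particular, $\bbl_R\simeq\Omega^1_R$, and
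$\HH_n(R)\cong\Omega^n_R$ for all $n\geq0$.
\item\label{B2} Every non-zerodivisor of $R$ acts injectively on
$\Omega^n_R$, for all $n\geq 0$.
\end{enumerate}
\end{intthm}

The method of reading differential information from $K$-theory is due to
Corti\~nas, Haesemeyer, and Weibel~\cite{chw}, who used it to prove Vorst's
conjecture in characteristic zero. We obtain Theorem~\ref{thm:B} by combining
the computation of Bass' $\NK$ groups in~\cite{chww} with their vanishing for
coherent regular rings, which is due to Waldhausen~\cite{waldhausen}.

The curves behind Theorem~\ref{thm:A} also obstruct another passage from one
variable to two. Nash~\cite{nash} showed that the arcs through the singular
locus of a complex variety form finitely many irreducible families. (See
Hauser and Woblistin~\cite{hw} for the finer structure of spaces of solutions
in one variable.) In~\ref{pf:C} we prove the following.

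\begin{intthm}\label{thm:C}
The scheme of solutions of $z_0^4+z_1^4+z_2^4+z_3^4=0$ in power series
$z_i\in\bbc[\![x,y]\!]$ without constant term has infinitely many irreducible
components.
\end{intthm}

Two variants of Question~\ref{q:main} are not decided here. We do not know
whether Theorem~\ref{thm:B} holds for non-coherent rings of finite weak
dimension. Nor do we know whether $\Omega^1_R$ is flat when $R$ is regular
and all polynomial rings over $R$ are coherent.

\section{Vanishing of Cotangent Homology}\label{sec:vanishing}

In this section we prove Theorem~\ref{thm:B}; see~\ref{pf:B}. Both of the
lemmas that we need are known, and we include their short proofs.

\subsection*{Nilpotent Endomorphisms}

The first lemma is from Waldhausen~\cite{waldhausen}; see also
Swan~\cite{swan}. Note that it does not require $R[t]$ to be coherent.

\begin{lem}\label{lem:nk}
If $R$ is coherent and regular, then $\NK_n(R)=0$ for all $n\geq1$.
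\end{lem}

\begin{proof}
Let $\mathcal M$ be the category of finitely presented $R$-modules. Let
$\mathcal N$ be the category of pairs $(M,\nu)$, where $M\in\mathcal M$ and
$\nu$ is a nilpotent endomorphism of $M$. Both categories are abelian because
$R$ is coherent. Each pair has a finite filtration by the submodules
$\nu^iM$, and $\nu$ acts as zero on the quotients. Quillen's d\'evissage and
resolution theorems~\cite{quillen} therefore give
$K_*(\mathcal N)\cong K_*(\mathcal M)\cong K_*(R)$.

Let $\mathcal P\subseteq\mathcal N$ consist of the pairs with $M$ projective.
It is closed under extensions and under kernels of surjections. If $\nu^m=0$
and $P\to M$ is a surjection from a finitely generated free module, then
$(M,\nu)$ is a quotient of $(P[t]/t^mP[t],t)\in\mathcal P$. As $M$ has finite
projective dimension, iterating this construction gives a finite resolution
of $(M,\nu)$ by objects of $\mathcal P$. The resolution theorem yields
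$K_*(\mathcal P)\cong K_*(\mathcal N)$.

Thus $P\mapsto(P,0)$ induces an isomorphism $K_*(R)\cong K_*(\mathcal P)$.
This says that $\Nil_n(R)=0$ for $n\geq0$, and Fact~\ref{fact:nil} finishes
the proof.
\end{proof}

\subsection*{Torsion Forms}

The second lemma can be found in Huber and J\"order~\cite{hj}.

\begin{lem}\label{lem:torsion}
Let $T$ be a finitely generated $\bbq$-algebra that is a domain. Every torsion
element $\omega\in\Omega^n_T$ maps to zero in $H^0_{\cdh}(T,\Omega^n)$.
\end{lem}

\begin{proof}
By resolution of singularities and noetherian induction, $\spec(T)$ has a cdh
cover by smooth irreducible $\bbq$-varieties. So it suffices to show that
$\omega$ pulls back to zero along every morphism $Y\to\spec(T)$ from such a
variety.

Let $\pi\colon Z\to\spec(T)$ be a resolution of singularities. Then
$\pi^*\omega=0$, since this form is generically zero and $\Omega^n_Z$ is
locally free. As $\pi$ is surjective, there is a field extension $L$ of
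$\bbq(Y)$ such that $\spec(L)\to Y\to\spec(T)$ factors through $Z$. Hence
$\omega$ vanishes in $\Omega^n_L$. The map $\Omega^n_{\bbq(Y)}\to\Omega^n_L$
is injective in characteristic zero, and $\Omega^n_Y$ is locally free. It
follows that $\omega$ vanishes on $Y$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm:B}]\label{pf:B}
Write $R$ as the filtered union of its finitely generated $\bbq$-subalgebras
$T$. The functors $\NK_n$, $\HH^{(j)}_n$, and $\Omega^n$ commute with filtered
colimits. Hence Fact~\ref{fact:chww} and Lemma~\ref{lem:nk} give
\begin{equation}\label{eq:tk}
\varinjlim_T\TK^{(i)}_n(T)=0\qquad\text{for all $n\geq1$ and all $i$.}
\end{equation}

\eqref{B1} The case $j=0$ is trivial, so let $j,q\geq1$. By
Facts~\ref{fact:hodge} and~\ref{fact:chww}\eqref{chww1} we have
\[
H_q(\Lambda^j\bbl_R)\cong\HH^{(j)}_{j+q}(R)
\cong\varinjlim_T\TK^{(j+1)}_{j+q+1}(T),
\]
which is zero by~\eqref{eq:tk}. The only remaining summand of $\HH_n(R)$ is
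$\HH^{(n)}_n(R)\cong\Omega^n_R$.

\eqref{B2} Non-zerodivisors remain non-zerodivisors after localization, and
$\Omega^n$ commutes with localization. So we may assume that $R$ is local,
hence a domain; see Fact~\ref{fact:regular}. Let $r\omega=0$ with
$0\neq r\in R$ and $\omega\in\Omega^n_R$. This equation already holds over
some $T$, so $\omega$ is the image of a torsion element
$\omega_T\in\Omega^n_T$. Lemma~\ref{lem:torsion} and
Fact~\ref{fact:chww}\eqref{chww2} place $\omega_T$ in the submodule
$\TK^{(n+1)}_{n+1}(T)\subseteq\Omega^n_T$. By~\eqref{eq:tk}, it becomes zero
over a larger subalgebra. Thus $\omega=0$. \hfill$\Box$
\end{para}

\section{Answering the Flatness Question}\label{sec:flat}

In this section we prove Theorem~\ref{thm:A}; see~\ref{pf:A}.

\subsection*{The Ring}

\begin{notn}\label{notn:ring}
Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$, and write
$\ult{(-)}$ for the ultrapower. Set $S=\bbc[\![x,y]\!]$ and $u=y/x$. Let
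$V_0\subset\Frac(S)$ be the valuation ring of the $(x,y)$-adic order. It
contains $S$, and it contains the field $\bbc(u)$, which maps isomorphically
onto its residue field. Set
\[
A=\ult S,\qquad K=\ult{\Frac(S)},\qquad V=\ult{V_0},\qquad
\kappa=\ult{\bbc(u)}.
\]
Then $A$ is a local domain with fraction field $K$, and $V$ is a valuation
ring of $K$ that contains both $A$ and $\kappa$. The residue map of $V$ gives
a homomorphism $\rho\colon V\to\kappa$ that is the identity on $\kappa$ and
satisfies $\rho(x)=0$.
\end{notn}

\begin{lem}\label{lem:ring}
The kernel of every $A$-linear map $A^n\to A^m$ is free of rank at most $n$.
The ring $A$ is coherent and regular, and its weak dimension is $2$.
\end{lem}

\begin{proof}
Represent the map by a sequence of maps $S^n\to S^m$. Since $S$ is local of
global dimension $2$, each of these has a free kernel of rank at most $n$. The
rank takes one value $r$ on a set in $\mathcal U$. Ultraproducts preserve
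exactness, so we obtain an exact sequence $0\to A^r\to A^n\to A^m$.

Hence every finitely presented $A$-module has a resolution of length at most
$2$ by finitely generated free modules. This shows that $A$ is coherent and
regular, of weak dimension at most $2$. The sequence $x,y$ is $A$-regular, so
the Koszul complex gives $\Tor^A_2(A/(x,y),A/(x,y))\neq0$.
\end{proof}

\subsection*{A Generic Point from Rigid Curves}

\begin{notn}\label{notn:curves}
Let $X\subset\bbp^3_{\bbc}$ be the surface defined by
$F=Z_0^4+Z_1^4+Z_2^4+Z_3^4$. Using Fact~\ref{fact:k3}, choose pairwise
distinct integral rational curves $C_n\subset X$ for $n\in\mathbb N$. The
normalization $\bbp^1\to C_n$ is given by four binary forms
\[
f_n=(f_{n,0},f_{n,1},f_{n,2},f_{n,3})\in\bbc[x,y]^4
\]
of a common degree $d_n\geq1$, whose only common zero is the origin. Let
$z_i\in A$ be the class of the sequence $(f_{n,i})_n$, and let $e\in\kappa$ be
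the class of $(d_n)_n$. Then $F(z)=0$ and $e\neq0$.
\end{notn}

\begin{lem}\label{lem:generic}
\begin{enumerate}[\rm(a)]
\item\label{gen1} Each $z_i$ is non-zero, and each $a_i=z_i/z_0$ lies in
$\kappa$.
\item\label{gen2} The elements $a_1,a_2$ are algebraically independent over
$\bbq$.
\item\label{gen3} The ideal $(z_0^3,z_1^3,z_2^3,z_3^3)A$ contains an
$A$-regular sequence $p,q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G\in\bbc[Z_0,\ldots,Z_3]$ be a form that is not divisible by $F$. It
vanishes on only finitely many of the $C_n$, so $G(z)\neq0$. Taking $G=Z_i$
gives $z_i\neq0$. A quotient of two binary forms of equal degree lies in
$\bbc(u)$, which proves~\eqref{gen1}. No non-zero form in $Z_0,Z_1,Z_2$ is
divisible by $F$, which proves~\eqref{gen2}.

For~\eqref{gen3}, note that the ideal of $S$ generated by the $f_{n,i}^3$ is
primary to $(x,y)$. It therefore contains an $S$-regular sequence $p_n,q_n$.
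Take $p$ and $q$ to be the classes of $(p_n)_n$ and $(q_n)_n$.
\end{proof}

\subsection*{The Volume Form and its Pole}

\begin{notn}\label{notn:eta}
In $\Omega^3_K$, set
\begin{equation}\label{eq:eta}
\eta=\frac{dz_0\wedge dz_1\wedge dz_2}{z_3^3}
=\frac{dz_0}{z_0}\wedge\frac{da_1\wedge da_2}{a_3^3}.
\end{equation}
The second equality comes from substituting $z_i=a_iz_0$. Differentiating
$F(z)=0$ gives $\sum_iz_i^3\,dz_i=0$. Taking the wedge product with two of the
$dz_j$, we find that
\begin{equation}\label{eq:cubes}
z_i^3\eta=\pm\bigwedge_{j\neq i}dz_j\qquad\text{for $i=0,1,2,3$.}
\end{equation}
\end{notn}

\begin{prop}\label{prop:pole}
The form $\eta$ is not in the image of $\Omega^3_A\to\Omega^3_K$.
\end{prop}

\begin{proof}
The derivations $\partial_x$ and $\partial_y$ of $\Frac(S)$ act termwise on
sequences. This gives derivations of $K$ that preserve $A$. Let $\iota_x$ and
$\iota_y$ be the corresponding contractions on $\Omega^*_K$. They preserve the
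image of $\Omega^*_A$.

Set $D=x\partial_x+y\partial_y$ and $D'=x\partial_y$. Since $\iota_y^2=0$,
their contractions satisfy
\[
\iota_{D'}\iota_D=x\iota_y(x\iota_x+y\iota_y)=x^2\iota_y\iota_x.
\]
Euler's identity gives $D(z_0)=ez_0$ and $D(\kappa)=0$. The derivation $D'$
acts on $\bbc(u)$ as $d/du$, so it preserves $\kappa$. Write
$a_i'=D'(a_i)\in\kappa$. From~\eqref{eq:eta} we obtain
\begin{equation}\label{eq:contract}
x^2\,\iota_y\iota_x\eta=\frac{e}{a_3^3}\,(a_1'\,da_2-a_2'\,da_1).
\end{equation}
Let $\theta\in\Omega^1_\kappa$ be the element defined by the right-hand side.

We claim that $\theta\neq0$. Suppose that $a_1'=a_2'=0$. Then
$f_{n,1}/f_{n,0}$ and $f_{n,2}/f_{n,0}$ are constants for all $n$ in a set
belonging to $\mathcal U$. The equation $F(f_n)=0$ forces $f_{n,3}/f_{n,0}$ to
be constant too, which is impossible as $C_n$ is a curve. So
$(a_1',a_2')\neq(0,0)$. By Lemma~\ref{lem:generic}\eqref{gen2}, the forms
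$da_1,da_2$ are linearly independent over $\kappa$. The claim follows.

Now suppose that $\eta$ is in the image of $\Omega^3_A$. As $A\subseteq V$,
the form $\iota_y\iota_x\eta$ is then the image of some $\nu\in\Omega^1_V$.
The map $\Omega^1_V\to\Omega^1_K$ is injective by
Theorem~\ref{thm:B}\eqref{B2}. Hence~\eqref{eq:contract} shows that the image
of $\theta$ in $\Omega^1_V$ equals $x^2\nu$. Apply the map
$\Omega^1_V\to\Omega^1_\kappa$ induced by $\rho$. Since $\rho$ is the identity
on $\kappa$ and $\rho(x)=0$, we get $\theta=0$. This contradicts the claim.
\end{proof}

\begin{prop}\label{prop:subring}
Let $B\subseteq A$ be a $\bbq$-subalgebra containing $z_0,\ldots,z_3$. If the
ideal $(z_0^3,\ldots,z_3^3)B$ contains a $B$-regular sequence $p,q$, then
$\Omega^1_B$ is not flat.
\end{prop}

\begin{proof}
Suppose that $\Omega^1_B$ is flat. By Lazard's theorem it is a filtered
colimit of free modules, so $M=\Omega^3_B$ is flat as well. In particular, we
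may view $M$ as a submodule of $\Omega^3_{\Frac(B)}$. The form $\eta$ and the
identities~\eqref{eq:cubes} are defined over $\Frac(B)$. They show that
$p\eta$ and $q\eta$ lie in $M$.

Multiplication by $q$ is injective on $B/pB$, hence on $M/pM$ by flatness.
From $q(p\eta)=p(q\eta)\in pM$ we conclude that $p\eta\in pM$, that is,
$\eta\in M$. This puts $\eta$ in the image of $\Omega^3_A$, contradicting
Proposition~\ref{prop:pole}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm:A}]\label{pf:A}
The properties of the ring $A$ are in Notation~\ref{notn:ring} and
Lemma~\ref{lem:ring}. By Lemma~\ref{lem:generic}\eqref{gen3},
Proposition~\ref{prop:subring} applies with $B=A$, so $\Omega^1_A$ is not
flat. Theorem~\ref{thm:B}\eqref{B2} provides an exact sequence
\[
0\to\Omega^1_A\to\Omega^1_K\to Q\to0.
\]
The middle term is flat over $A$, and $Q$ has flat dimension at most $2$.
Thus $\Omega^1_A$ has flat dimension exactly $1$. \hfill$\Box$
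\end{para}

The size of the ultrapower plays no role in this example.

\begin{cor}\label{cor:countable}
There is a countable coherent regular local domain $B$, of weak dimension $2$
and global dimension at most $3$, such that $\Omega^1_B$ is not flat.
\end{cor}

\begin{proof}
By the L\"owenheim-Skolem theorem, $A$ has a countable elementary subring $B$
that contains $z_0,\ldots,z_3,p,q$. It is a local domain containing $\bbq$.
For fixed $m$ and $n$, the first assertion of Lemma~\ref{lem:ring} is a
first-order sentence, so it holds for $B$. Also, $p,q$ is a $B$-regular
sequence in $(z_0^3,\ldots,z_3^3)B$. As in Lemma~\ref{lem:ring}, it follows
that $B$ is coherent and regular of weak dimension $2$.
Proposition~\ref{prop:subring} shows that $\Omega^1_B$ is not flat. Finally,
the global dimension of a countable ring exceeds its weak dimension by at most
one~\cite{jensen}.
\end{proof}

\section{Families of Solutions in Two Variables}\label{sec:wedges}

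In this section we prove Theorem~\ref{thm:C}; see~\ref{pf:C}. We keep
Notation~\ref{notn:curves}.

\begin{notn}\label{notn:wedges}
Let $W$ be the affine $\bbc$-scheme whose points with values in a
$\bbc$-algebra $O$ are the tuples $w\in O[\![x,y]\!]^4$ with $w(0,0)=0$ and
$F(w)=0$. Its coordinates are the coefficients of the four series. Write
$w=\sum_{j\geq1}w^{(j)}$ with $w^{(j)}$ homogeneous of degree $j$. The
\emph{order} of $w$ is the least $j$ such that $w^{(j)}\neq0$. Each $f_n$ is a
$\bbc$-point of $W$ of order $d_n$.
\end{notn}

The next lemma expresses the rigidity of $f_n$: it admits no terms of lower
degree.

\begin{lem}\label{lem:lower}
Let $k\supseteq\bbc$ be an algebraically closed field. If $g\in W(k)$ is a
tuple of polynomials of degree at most $d_n$ with $g^{(d_n)}=f_n$, then
$g=f_n$.
\end{lem}

\begin{proof}
Set $f=f_n$ and $d=d_n$. Homogenize $g$ to a tuple $G$ of forms of degree $d$
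in $x,y,t$. It defines a rational map $\bbp^2_k\dashrightarrow X_k$ that is
regular along the line $t=0$ and restricts there to $f$. This map is not
dominant, since otherwise the $2$-form of $X$ would pull back to a non-zero
regular $2$-form on $\bbp^2_k$. So the closure of its image is $(C_n)_k$.

As $f$ is birational onto $C_n$, we have $G=h\cdot f(P,Q)$. Here $P,Q$ are
coprime forms of a common degree $m\geq1$, and $h$ is a homogeneous rational
function. The entries of $f(P,Q)$ generate an ideal that contains powers of
$P$ and of $Q$, so they have no common factor. Hence $h$ is a polynomial. The
equality $d=\deg(h)+dm$ now shows that $m=1$ and that $h$ is constant.

The condition $g(0,0)=0$ says that $f$ vanishes at $(P(0,0,1),Q(0,0,1))$, so
both of these values are zero. Thus $P$ and $Q$ do not involve $t$. It follows
that $g$ is homogeneous of degree $d$, that is, $g=f$.
\end{proof}

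\begin{prop}\label{prop:order}
If $W'$ is an irreducible component of $W$ that contains $f_n$, then the
generic point of $W'$ has order $d_n$.
\end{prop}

\begin{proof}
Set $d=d_n$, and give $W'$ its reduced structure. Choose a valuation ring $O$
of an algebraic closure of the function field of $W'$ that dominates the local
ring of $W'$ at $f_n$. Its value group is divisible, and its residue field $k$
is algebraically closed. The generic point of $W'$ gives an element
$w\in W(O)$ that reduces to $f_n$. In particular, $w^{(d)}\neq0$.

Suppose that $w^{(j)}\neq0$ for some $j<d$. Let $v(w^{(j)})$ denote the least
valuation of a coefficient of $w^{(j)}$. It is positive for $j<d$, because $w$
reduces to $f_n$. Choose $s\in O$ with
\[
v(s)=\min\left\{\frac{v(w^{(j)})}{d-j}\;\middle|\;
j<d,\ w^{(j)}\neq0\right\}>0.
\]
Then $s^{-d}w(sx,sy)=\sum_js^{j-d}w^{(j)}$ has coefficients in $O$, and it
lies in $W(O)$ since $F$ is homogeneous. Let $g\in W(k)$ be its reduction. We
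have $g^{(j)}=0$ for $j>d$, and $g^{(d)}=f_n$. By the choice of $s$, we also
have $g^{(j)}\neq0$ for some $j<d$. This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm:C}]\label{pf:C}
By Fact~\ref{fact:k3}, only finitely many of the curves $C_n$ have any given
degree. So the integers $d_n$ take infinitely many values.
Proposition~\ref{prop:order} shows that $f_m$ and $f_n$ do not lie on a common
irreducible component of $W$ when $d_m\neq d_n$. Hence $W$ has infinitely many
irreducible components. \hfill$\Box$
\end{para}

\appendix
\section{Coherent Rings, $K$-Theory, and Quartic Surfaces}\label{sec:app}

We assume familiarity with the cotangent complex and with Quillen's
$K$-theory. The other results that we quote are stated here.

\begin{defn}
A ring is \emph{coherent} if its finitely generated ideals are finitely
presented. A coherent ring is \emph{regular} if these ideals have finite
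projective dimension. The \emph{weak dimension} of a ring is the supremum of
the flat dimensions of its modules.
\end{defn}

\begin{fact}[\cite{bertin}, {\cite[Chapters~2 and~6]{glaz}}]\label{fact:regular}
Let $R$ be coherent and regular. Every finitely presented $R$-module has a
finite resolution by finitely generated projective modules. Every localization
of $R$ is coherent and regular. If $R$ is local, then it is a domain.
\end{fact}

\begin{fact}[{\cite[Sections~3.5 and~4.5]{loday}}]\label{fact:hodge}
For every ring $R$ there is a natural decomposition
$\HH_n(R)=\bigoplus_{j=0}^n\HH_n^{(j)}(R)$, where
$\HH_n^{(j)}(R)\cong H_{n-j}(\Lambda^j\bbl_R)$. In particular,
$\HH^{(n)}_n(R)\cong\Omega^n_R$.
\end{fact}

\begin{defn}
Set $\NK_n(R)=K_n(R[t])/K_n(R)$. Let $\mathcal P$ be the exact category of
finitely generated projective $R$-modules equipped with a nilpotent
endomorphism. The functor $P\mapsto(P,0)$ induces a split injection
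$K_n(R)\to K_n(\mathcal P)$, whose cokernel is denoted $\Nil_n(R)$.
\end{defn}

\begin{fact}[\cite{grayson}]\label{fact:nil}
For every ring $R$ and every $n\geq0$, one has $\NK_{n+1}(R)\cong\Nil_n(R)$.
\end{fact}

\begin{fact}[{\cite[Sections~4 and~5]{chww}}]\label{fact:chww}
For a finitely generated $\bbq$-algebra $T$ there are isomorphisms, natural in
$T$,
\[
\NK_n(T)\cong\bigoplus_i\TK^{(i)}_n(T)\otimes_{\bbq}t\bbq[t],
\]
where the groups $\TK^{(i)}_n(T)$ have the following natural descriptions.
\begin{enumerate}[(a)]
\item\label{chww1} For $i<n$, one has
$\TK^{(i)}_n(T)\cong\HH^{(i-1)}_{n-1}(T)$.
\item\label{chww2} For $n\geq0$, the group $\TK^{(n+1)}_{n+1}(T)$ is the
kernel of the map $\Omega^n_T\to H^0_{\cdh}(T,\Omega^n)$ to the sections of
the cdh sheafification.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:k3}
A smooth complex quartic surface $X\subset\bbp^3$ is a K3 surface, so it has a
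nowhere vanishing regular $2$-form. It contains infinitely many integral
rational curves. This is a theorem of Chen, Gounelas, and Liedtke~\cite{cgl}
for all complex projective K3 surfaces; for elliptic ones, such as the Fermat
quartic, see also Bogomolov and Tschinkel~\cite{bt}.

Only finitely many of these curves have a given degree $d$. Indeed, the
morphisms $\bbp^1\to X$ of degree $d$ form a scheme of finite type. Since the
$2$-form prevents $X$ from being uniruled, all morphisms in one irreducible
component have the same image.
\end{fact}

\begin{thebibliography}{99}

\bibitem{bertin}
J.~Bertin, \emph{Anneaux coh\'erents r\'eguliers}, C. R. Acad. Sci. Paris
S\'er. A-B \textbf{273} (1971).

\bibitem{bt}
F.~A. Bogomolov and Yu.~Tschinkel, \emph{Density of rational points on
elliptic K3 surfaces}, Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem{cgl}
X.~Chen, F.~Gounelas, and C.~Liedtke, \emph{Curves on K3 surfaces}, Duke Math.
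J. \textbf{171} (2022), 3283--3362.

\bibitem{chww}
G.~Corti\~nas, C.~Haesemeyer, M.~E. Walker, and C.~Weibel, \emph{Bass' $NK$
groups and cdh-fibrant Hochschild homology}, Invent. Math. \textbf{181}
(2010), 421--448.

\bibitem{chw}
G.~Corti\~nas, C.~Haesemeyer, and C.~Weibel, \emph{$K$-regularity, cdh-fibrant
Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc.
\textbf{21} (2008), 547--561.

\bibitem{gr}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math.,
vol. 1800, Springer, 2003.

\bibitem{glaz}
S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math., vol. 1371,
Springer, 1989.

\bibitem{grayson}
D.~Grayson, \emph{Higher algebraic $K$-theory. II (after Daniel Quillen)},
Lecture Notes in Math., vol. 551, Springer, 1976, pp.~217--240.

\bibitem{hw}
H.~Hauser and S.~Woblistin, \emph{Arquile varieties -- varieties consisting of
power series in a single variable}, arXiv:2110.08236.

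\bibitem{hj}
A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr.
Geom. \textbf{1} (2014), 449--478.

\bibitem{jensen}
C.~U. Jensen, \emph{On homological dimensions of rings with countably
generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

\bibitem{km}
S.~Kelly and M.~Morrow, \emph{$K$-theory of valuation rings}, Compos. Math.
\textbf{157} (2021), 1121--1142.

\bibitem{kst}
M.~Kerz, F.~Strunk, and G.~Tamme, \emph{Towards Vorst's conjecture in positive
characteristic}, Compos. Math. \textbf{157} (2021), 1143--1171.

\bibitem{loday}
J.-L. Loday, \emph{Cyclic homology}, second ed., Grundlehren Math. Wiss., vol.
301, Springer, 1998.

\bibitem{lyu}
S.~Lyu, \emph{Regular rings over valuation rings}, arXiv:2603.29104.

\bibitem{nash}
J.~F. Nash, Jr., \emph{Arc structure of singularities}, Duke Math. J.
\textbf{81} (1995), 31--38.

\bibitem{popescu}
D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya
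Math. J. \textbf{104} (1986), 85--115.

\bibitem{quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math.,
vol. 341, Springer, 1973, pp.~85--147.

\bibitem{soublin}
J.-P. Soublin, \emph{Anneaux et modules coh\'erents}, J. Algebra \textbf{15}
(1970), 455--472.

\bibitem{swan}
R.~G. Swan, \emph{$K$-theory of coherent rings}, J. Algebra Appl. \textbf{18}
(2019), 1950161.

\bibitem{waldhausen}
F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann.
of Math. (2) \textbf{108} (1978), 135--256.

\bibitem{zariski}
O.~Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math.
(2) \textbf{41} (1940), 852--896.

\end{thebibliography}

\end{document}
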